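\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Pj}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
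\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title{Low-Mach-number limit of compressible multi-phase flows with distinct velocities and algebraic closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the viscous compressible multi-fluid system in which the phases share one pressure, while each has its own velocity, equation of state and Mach number. For large ill-prepared data with order-one variations of the volume fractions, we prove that smooth solutions exist on a time interval independent of all the Mach numbers. In $\R^3$ they converge to the solution of the incompressible multi-fluid system, on the whole lifespan of the latter. On the torus the same holds, with a rate, for well-prepared data. It can fail there for ill-prepared data: a standing sound wave makes a uniform mixture non-uniform.

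The proof combines two entropies, a Hodge-type Laplacian which commutes exactly with the acoustic operator of the mixture, and a decay theorem for acoustic waves in the maximum norm which is uniform with respect to the medium.
\end{abstract}

\tableofcontents

\section{Introduction}

The standard averaged description of a bubbly flow, a spray or a sedimenting mixture gives a velocity to each phase and closes the equations by the equality of the pressures \cite{IH}. These flows are usually much slower than sound, and they are then computed with a model in which every phase is incompressible. The purpose of this paper is to justify that approximation.

Lebot \cite{Le2} recently justified it for two phases which have the \emph{same} velocity and well-prepared data, and described the rigorous study of models with two velocities as largely open. The two-velocity limit was derived formally in \cite{Le1}, where ill-prepared data and distinct Mach numbers are also left open.

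Distinct velocities create two difficulties. First, the inviscid part of the system is not hyperbolic when the relative velocity is nonzero and small compared with the sound speed \cite{SW}. Second, the equation for the pressure contains the term $\eps^{-1}(u_1-u_2)\cdot\nabla\alpha_1$, where $\eps$ is the Mach number and $\alpha_1$ a volume fraction. This term is singular and nonlinear, and it has no skew-symmetric counterpart in the equation for $\alpha_1$. The classical theory of singular limits for symmetric systems therefore does not apply.

\subsection{Main results}

Let $\Omega$ be $\R^3$ or $\T^3=(\R/2\pi\mathbb Z)^3$. We consider $N\geq1$ phases. Phase $i$ has a volume fraction $\alpha_i$, a density $\rho_i$, a velocity $u_i$, a transported variable $S_i$ (an entropy or a composition) and a Mach number $\eps_i\in[0,1]$. With $P$ the common pressure, the system is
\begin{equation}\label{sys}
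\left\{
\begin{aligned}
&\dt(\alpha_i\rho_i)+\div(\alpha_i\rho_iu_i)=0,\qquad \dt S_i+u_i\cdot\nabla S_i=0,\\
&\alpha_i\rho_i(\dt u_i+u_i\cdot\nabla u_i)+\alpha_i\nabla P
=\div\big(\mu_i(\nabla u_i+\nabla u_i^T)\big)+\nabla(\lambda_i\div u_i)+\cM_i,\\
&\rho_i=\varrho_i(\eps_i^2P,S_i),\qquad \alpha_i>0,\qquad \alpha_1+\dots+\alpha_N=1.
\end{aligned}
\right.
\end{equation}
We make the following assumptions.
\begin{itemize}
\item The laws $\varrho_i:I\times J\to(0,\infty)$ are smooth and satisfy $\partial_1\varrho_i>0$. Here $I\ni0$ and $J$ are open intervals.
\item The viscosities are smooth functions of $(\alpha,\rho,S)$, with $\mu_i>0$ and $\nu_i:=2\mu_i+\lambda_i>0$.
\item The exchange forces $\cM_i$ are smooth functions of $(\alpha,\rho,S,\nabla\alpha,u)$ which vanish when $(\nabla\alpha,u)=0$. They may contain drag and interfacial pressure terms, or be zero.
\end{itemize}
For instance, if $\varrho_i(p)=(C_0+p)^{1/\gamma_i}$ and $\eps_i=\eps$, the closure is $\rho_1^{\gamma_1}=\dots=\rho_N^{\gamma_N}$ and the pressure force is $\eps^{-2}\alpha_i\nabla\rho_i^{\gamma_i}$.

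We assume that $\eps:=\max_i\eps_i>0$, and we set
\[
\theta_i=\eps_i^2/\eps^2,\qquad p=\eps^2P,\qquad q=\eps P,\qquad R_i=\alpha_i\rho_i,\qquad \ell_i=\ln R_i,\qquad z=(\ell_i,S_i)_{1\leq i\leq N}.
\]
The parameter $\theta$ ranges over the compact set $\Theta=\{\theta\in[0,1]^N:\max_i\theta_i=1\}$. The state $z$ determines $p$, and hence $q$, $\rho$ and $\alpha$, through
\begin{equation}\label{closure}
\sum_i\frac{R_i}{\varrho_i(\theta_ip,S_i)}=1,
\end{equation}
because the left-hand side has a negative derivative in $p$. Let $\cO$ be the set of states for which \eqref{closure} is solvable for every $\theta\in\Theta$. It is open, by the implicit function theorem and the compactness of $\Theta$. It contains the set $\Sigma=\{p=0\}$ of incompressible states, which does not depend on $\theta$.

We fix a state $\bar z\in\Sigma$ and an even integer $s=2k\geq4$. A bar always denotes a value at $\bar z$. We take $(z,u)$ as the unknown and measure it by
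\begin{equation}\label{norm}
\cN=\|z-\bar z\|_{H^{s+1}}+\|(q,u)\|_{H^s}.
\end{equation}

\begin{definition}\label{def.data}
Let $K_0\subset\cO$ be compact and $M_0>0$. Initial data $(z_0,u_0)$ are of class $(K_0,M_0)$ if $(z_0-\bar z,u_0)\in\bigcap_nH^n(\Omega)$, if $z_0$ takes its values in $K_0$, and if $\cN(0)\leq M_0$.
\end{definition}

Smoothness is only assumed qualitatively: no norm other than \eqref{norm} enters our estimates. These data are ill prepared, since $P$ and $\dt u$ may be of size $1/\eps$.

The limit system is obtained by setting all the Mach numbers equal to zero:
\begin{equation}\label{lim}
\left\{
\begin{aligned}
&\dt\alpha_i+\div(\alpha_iu_i)=0,\qquad \dt S_i+u_i\cdot\nabla S_i=0,\\
&\alpha_i\rho_i(\dt u_i+u_i\cdot\nabla u_i)+\alpha_i\nabla\Pi
=\div\big(\mu_i(\nabla u_i+\nabla u_i^T)\big)+\nabla(\lambda_i\div u_i)+\cM_i,\\
&\rho_i=\varrho_i(0,S_i),\qquad \textstyle\sum_i\alpha_i=1,\qquad \div\sum_i\alpha_iu_i=0.
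\end{aligned}
\right.
\end{equation}
Only the volume flux $U=\sum_i\alpha_iu_i$ is divergence free. The corresponding Leray projection depends on $z$:
\begin{equation}\label{proj}
(\Pj_zu)_i=u_i-\frac{\nabla\phi}{\rho_i},\qquad \div(\sigma\nabla\phi)=\div U,\qquad\nabla\phi\in L^2,\qquad \sigma=\sum_i\frac{\alpha_i}{\rho_i}.
\end{equation}

\begin{theorem}[Uniform existence]\label{th1}
For every $(K_0,M_0)$ there exist $T_0,M>0$ and a compact set $K\subset\cO$ with the following property. For all Mach numbers $(\eps_i)\in[0,1]^N\setminus\{0\}$ and all data of class $(K_0,M_0)$, System~\eqref{sys} has a unique smooth solution on $[0,T_0]$, the state $z$ stays in $K$, and
\[
\sup_{[0,T_0]}\cN^2+\int_0^{T_0}\|\nabla(q,u)\|_{H^s}^2\dd t\leq M^2 .
\]
\end{theorem}

We now consider a sequence of Mach numbers with $\eps\to0$, and we use $\eps$ as its index. The ratios $\theta_i$ are arbitrary and need not converge.

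\begin{theorem}[Singular limit of the multi-velocity system]\label{th2}
Let $(z_0^\eps,u_0^\eps)$ be data of a fixed class $(K_0,M_0)$ which converge uniformly on $\Omega$ to $(z_0,u_0)$. Assume that
\begin{itemize}
\item[(a)] either $\Omega=\R^3$, with no further condition,
\item[(b)] or $\Omega=\T^3$, $q_0^\eps\to0$ in $L^2$ and $\Pj_{z_0}u_0=u_0$.
\end{itemize}
Then System~\eqref{lim} with data $(z_0,\Pj_{z_0}u_0)$ has a unique strong solution $(z,u)$, in the sense of Definition~\ref{def.strong}, on a maximal interval $[0,T^*)$ with $0<T^*\leq\infty$.

For every $T<T^*$ and all small $\eps$, the solution $(z^\eps,u^\eps)$ of \eqref{sys} exists on $[0,T]$, its norm $\cN^\eps$ is bounded there independently of $\eps$, and
\begin{equation}\label{conv}
\begin{aligned}
(\alpha_i^\eps,\rho_i^\eps,S_i^\eps)&\longrightarrow(\alpha_i,\rho_i,S_i)&&\text{strongly in }L^\infty(0,T;W^{s-1,\infty}(\Omega)),\\
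(q^\eps,u_i^\eps)&\longrightarrow(0,u_i)&&\text{strongly in }L^r(0,T;W^{s-2,\infty}(\Omega)),
\end{aligned}
\end{equation}
for all $i$ and all $r\in[1,\infty)$. In case (b), we have in addition
\begin{multline}\label{rate}
\sup_{[0,T]}\big(\|z^\eps-z\|_{H^1}+\|u^\eps-u\|_{L^2}+\|q^\eps\|_{L^2}\big)\\
\leq C\big(\eps+\|z_0^\eps-z_0\|_{H^1}+\|u_0^\eps-u_0\|_{L^2}+\|q_0^\eps\|_{L^2}\big).
\end{multline}
\end{theorem}

The preparation of the data in case (b) cannot be removed. To state this, we introduce the compressibilities and the sound speed of the mixture:
\begin{equation}\label{kappa}
\kappa_i=\theta_i\frac{\partial_1\varrho_i}{\varrho_i}(\theta_ip,S_i),\qquad\kappa=\sum_i\alpha_i\kappa_i,\qquad c^2=\frac\sigma\kappa .
\end{equation}

\begin{theorem}[Demixing by a standing wave]\label{th3}
Let $\Omega=\T^3$, $N=2$, $\eps_1=\eps_2=\eps$, and $\cM_1=-\cM_2=d(u_2-u_1)$ with a constant $d\geq0$. Set $\chi_i=1/\bar\rho_i+\bar c^2\bar\kappa_i$ and assume that $\chi_1\neq\chi_2$. Consider the data
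\[
\alpha_i=\bar\alpha_i,\qquad S_i=\bar S_i,\qquad u_i=0,\qquad q=\cos x_1 .
\]
They converge to the rest state $(\bar z,0)$, which solves \eqref{lim}. Nevertheless, for every $T\in(0,T_0]$,
\[
\liminf_{\eps\to0}\ \sup_{[0,T]\times\T^3}|\alpha_1^\eps-\bar\alpha_1|>0 .
\]
\end{theorem}

\begin{remark}
For the laws $\varrho_i(p)=(1+p)^{1/\gamma_i}$, the condition $\chi_1\neq\chi_2$ reads $\gamma_1\neq\gamma_2$. With a single velocity the same data produce no demixing, because the mass fractions are transported.
\end{remark}

\begin{remark}
Some of the $\eps_i$ may vanish. Theorems~\ref{th1} and \ref{th2} thus cover a gas carried by an incompressible liquid.
\end{remark}

\begin{remark}
The one-velocity system of \cite{Le2} is the case $N=1$ in which $S$ is the mass fraction of the first fluid and
\[
1/\varrho(p,S)=S(C_0+p)^{-1/\gamma_+}+(1-S)(C_0+p)^{-1/\gamma_-}.
\]
System~\eqref{lim} is then the non-homogeneous Navier--Stokes system. Our results do not contain the theorem of \cite{Le2}, which concerns weak solutions in a bounded domain. We do not treat boundaries, vanishing phases or heat conduction.
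\end{remark}

\subsection{Survey of previous results}

For one barotropic fluid, the incompressible limit was justified by Klainerman and Majda \cite{KM} for smooth solutions and by Lions and Masmoudi \cite{LM} for weak solutions. Danchin \cite{Da} obtained convergence on the lifespan of the limit flow for ill-prepared data. When the limit density is not constant, the acoustic operator has variable coefficients which depend on the solution. M\'etivier and Schochet \cite{MS1} for the Euler equations, and Alazard \cite{Al} for the full Navier--Stokes equations, proved uniform bounds on a short time interval in that setting. They deduced local convergence in the whole space under a pointwise decay assumption at infinity. On the torus, sound may act on the mean flow; see \cite{BDGL,MS2}. The mechanism behind Theorem~\ref{th3} is known in physics as the acoustic radiation force \cite{Go}.

For two fluids with one velocity, Lebot \cite{Le2} treated well-prepared data with non-constant volume fractions. Li, Luk\'a\v cov\'a-Medvi\v dov\'a and Zatorska \cite{LLZ} obtained rates for well-prepared strong solutions, and Li and Li \cite{LL} treated ill-prepared periodic data in critical spaces. In these last two papers the limit volume fractions are constant. Li, Ni, Zhang and Zhang \cite{LNZZ} studied small solutions of a Navier--Stokes--Euler system in which each phase has its own pressure.

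For two velocities and a common pressure, the existence theory has been developed at fixed Mach number. Global weak solutions were constructed in \cite{BDGG} with capillarity and in \cite{BHL} in one dimension. Global solutions near equilibrium were obtained in \cite{WYZ,SWYZ}. Formal low-Mach-number expansions for two-velocity mixtures are given in \cite{VP,Le1}. We know of no earlier uniform estimate or rigorous limit for this model, even for well-prepared data.

\subsection{Strategy of the proof}

As in \cite{Le2}, a kinetic entropy has to be paired with a second functional built on the logarithms of the partial masses. Ours involves their gradients. It is a variant of the Bresch--Desjardins entropy \cite{BD}, whose compatibility with a common pressure was found in \cite{BDGG}, and it requires no relation between the viscosities. There are three steps.

\textit{Step 1: Uniform bounds.} We regard $\eps^{-1}\div\sum_i\alpha_iu_i$ as a linear operator acting on $u$, and we never commute it with a derivative. M\'etivier and Schochet \cite{MS1} apply powers of the acoustic operator and estimate the vorticity separately. We complete the square of that operator into a Laplacian on all $N$ velocities, which commutes with it and has a scalar principal symbol. The singular terms then cancel exactly. What remains of them is a term containing $s+1$ derivatives of $u$, and the viscosity absorbs it. Like the temperature in \cite{Al}, the state $z$ carries one more derivative than $u$.

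\textit{Step 2: Decay of the acoustic waves.} Local decay follows from the absence of eigenvalues, as in \cite{MS1,Fe}. To continue the solution we need decay in $L^\infty(\R^3)$. We obtain it by combining Wiener's theorem near the inhomogeneities with Cook's method away from them (see \cite{RS} for both). The theorem of Koch and Tataru \cite{KT} lets us dispense with weighted assumptions.

\textit{Step 3: Strong convergence and continuation.} Compactness in arbitrarily translated frames, together with uniqueness for \eqref{lim}, gives uniform convergence. The estimate of Step 1 is linear in the highest norm, so its growth rate is asymptotically determined by the limit flow. This carries the bounds up to any $T<T^*$.

\medskip
Section~\ref{sec2} fixes the setting, and Section~\ref{sec3} establishes the entropy inequalities. Section~\ref{sec4} proves Theorem~\ref{th1} and the decay of the acoustic waves. Theorem~\ref{th2} is proved in Section~\ref{sec5} and Theorem~\ref{th3} in Appendix~\ref{app}.

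\section{Preliminaries and mathematical setting}\label{sec2}

We write $\|\cdot\|$ for the $L^2(\Omega)$ norm. A smooth function of $z$ may depend on $\theta$, all its $z$-derivatives being continuous on $\Theta\times\cO$, but it depends on the Mach numbers in no other way. This is the case for $p,\alpha_i,\rho_i,\mu_i,\nu_i,\kappa,\sigma$ and $c$. Since one of the $\theta_i$ equals $1$, the functions $\kappa$ and $c$ are bounded above and below by positive constants on $\Theta\times K$ for each compact $K\subset\cO$.

The state $z$ always takes its values in such a set $K$. Constants $C$, and nondecreasing functions $C(\cdot)$, may depend on $K$ but never on the Mach numbers.

\subsection{Reformulation of the compressible system}

Let $D_i=\dt+u_i\cdot\nabla$. The first line of \eqref{sys} is
\begin{equation}\label{eqz}
D_i\ell_i+\div u_i=0,\qquad D_iS_i=0,
\end{equation}
which we abbreviate as $\dt z=\zeta(z,u)$. We define
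\[
\cG q=\Big(\frac{\nabla q}{\rho_i}\Big)_{1\leq i\leq N},\qquad \cD u=\frac1\kappa\div\sum_i\alpha_iu_i,\qquad
\Lambda_iv=\nu_i\nabla\div v-\mu_i\curl\curl v .
\]
The momentum equations become
\begin{equation}\label{equ}
\dt u+\cG P=f(z,u),
\end{equation}
where
\[
f_i=-u_i\cdot\nabla u_i+R_i^{-1}\big(\Lambda_iu_i+(\nabla u_i+\nabla u_i^T)\nabla\mu_i+\div u_i\,\nabla\lambda_i+\cM_i\big).
\]
Set $\beta_i=\partial_2\varrho_i/\varrho_i$. Differentiating $\ell_i=\ln\alpha_i+\ln\rho_i$ gives $\alpha_i(\mathrm d\ell_i-\beta_i\,\mathrm dS_i)=\mathrm d\alpha_i+\alpha_i\kappa_i\,\mathrm dp$. By summation,
\begin{equation}\label{dp}
\sum_i\alpha_i(\mathrm d\ell_i-\beta_i\,\mathrm dS_i)=\kappa\,\mathrm dp .
\end{equation}
With \eqref{eqz}, these identities yield $\dt p+b\cdot\nabla p+\cD u=0$, where $b=\kappa^{-1}\sum_i\alpha_i\kappa_iu_i$. Therefore $W=(q,u)$ solves
\begin{equation}\label{eqW}
\dt W+\frac1\eps L_zW=(-b\cdot\nabla q,\,f),\qquad L_z(q,u):=(\cD u,\cG q).
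\end{equation}
We equip $L^2$ with the scalar product
\[
\langle W,W'\rangle_z=\int_\Omega\Big(\kappa qq'+\sum_iR_iu_i\cdot u_i'\Big).
\]
For these weights, $-\cD$ is the adjoint of the closed operator $\cG$ with domain $H^1$. Hence the acoustic operator $L_z$ is skew-adjoint.

For fixed Mach numbers, \eqref{eqz} and \eqref{equ} couple transport equations with a strongly parabolic system through terms of first order. The classical theory of such systems \cite{VH,Ka} gives the following statement.

\begin{theorem}\label{local}
For fixed Mach numbers and data as in Definition~\ref{def.data}, there is a unique maximal solution with $(z-\bar z,u)\in C^1([0,T_{\max});H^n)$ for all $n$. If $T_{\max}<\infty$, then either $z$ leaves every compact subset of $\cO$ or $\|(z-\bar z,u)\|_{H^s}$ is unbounded.
\end{theorem}

\subsection{Incompressible multi-fluid system}

System~\eqref{lim} consists of \eqref{eqz} and \eqref{equ}, with $P=\Pi$, $z\in\Sigma$ and $\div U=0$. Any value of $\theta$ may be used to write it, and we set $q=0$ for its solutions.

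\begin{definition}\label{def.strong}
A solution of \eqref{lim} is strong on $[0,T]$ if $z$ takes its values in a compact subset of $\Sigma$ and
\[
z-\bar z\in L^\infty(0,T;H^{s+1}),\qquad u\in L^\infty(0,T;H^s),\qquad \dt u,\ \nabla\Pi\in L^\infty(0,T;H^2).
\]
\end{definition}

For both systems, \eqref{eqz} implies
\begin{equation}\label{slowz}
\|\dt z\|_{W^{1,\infty}}\leq C\|\dt z\|_{H^3}\leq C(\cN).
\end{equation}

\begin{lemma}\label{lem.proj}
Let $\|z-\bar z\|_{H^{s+1}}\leq M$. Every $u\in L^2$ has a unique decomposition $u=\hat u+\cG\phi$ with $\cD\hat u=0$ and $\nabla\phi\in L^2$, and $\hat u=\Pj_zu$. For $0\leq n\leq s$ we have $\|\nabla\phi\|_{H^n}\leq C(M)\|u\|_{H^n}$. If moreover $z-\bar z$ and $u$ are bounded in $W^{1,\infty}(0,T;H^3)$ and $W^{1,\infty}(0,T;H^2)$ respectively, then $\nabla\phi$ and $\hat u$ are bounded in $W^{1,\infty}(0,T;H^2)$.
\end{lemma}

\begin{proof}
By the Lax--Milgram theorem and elliptic regularity, the equation $\div(\sigma\nabla\phi)=\div g$ determines $\nabla\phi\in L^2$ uniquely, and $\|\nabla\phi\|_{H^n}\leq C(M)\|g\|_{H^n}$. We apply this to \eqref{proj}, and then, with $n=2$, to the difference of \eqref{proj} at two times.
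\end{proof}

\subsection{Product estimates}

We set
\[
X=(\nabla z,q,u),\qquad m=\|X\|_{W^{1,\infty}}\leq C\cN .
\]
Let $\cP_n$ be the class of finite sums of monomials
\[
F(z,X)\,\partial^{\gamma_1}X_1\cdots\partial^{\gamma_r}X_r,\qquad r\geq1,\qquad|\gamma_1|+\dots+|\gamma_r|\leq n,
\]
where $F$ is smooth and each $X_j$ is a component of $X$. Then $\partial\cP_n\subset\cP_{n+1}$ and $\cP_n\cP_{n'}\subset\cP_{n+n'}$. Let $\cU_n\subset\cP_n$ consist of the sums of terms $F(z,X)\partial^\gamma u$ with $|\gamma|=n$. Our class of remainders is
\[
\cR=\cU_{s+1}+\cP_s+\sum_{n=1}^s\cP_n\cP_{s+1-n}.
\]
It contains $\cP_n\,\cU_{s+1-n}$ for $0\leq n\leq s$. In a remainder, only $u$ may be differentiated $s+1$ times.

\begin{lemma}\label{lem.prod}
If $g\in\cP_n$, then $\|g\|\leq C(\|X\|_{L^\infty})\|X\|_{H^n}$, and $X$ may be replaced by $\nabla z$ if $g$ involves only $z$. If $g\in\cR$, then $\|g\|\leq C(m)(\cN+\|\nabla u\|_{H^s})$.
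\end{lemma}

\begin{proof}
The first bound is the Gagliardo--Nirenberg--Moser inequality. The second is clear for $\cU_{s+1}$ and $\cP_s$. Any other monomial of $\cR$ has at least two differentiated factors. We view them as derivatives of $\nabla X$, of total order at most $s-1$, and the same inequality gives the bound $C(m)\|\nabla X\|_{H^{s-1}}$.
\end{proof}

An \emph{expression of degree $n$} is a finite sum of terms $F(z)\partial^{\gamma_1}z\cdots\partial^{\gamma_r}z$ with $|\gamma_j|\geq1$ and $\sum_j|\gamma_j|=n$. A term with $r\geq1$ factors belongs to $\cP_{n-r}$. If $a$ has degree $n$, the chain rule and \eqref{eqz} give
\begin{equation}\label{dta}
\dt a=\sum_{|\delta|\leq n}a^\delta\,\partial^\delta\zeta,\qquad a^\delta\text{ of degree }n-|\delta|,\qquad\partial^\delta\zeta\in\cU_{|\delta|+1}+\cP_{|\delta|}.
\end{equation}
In particular $\dt a\in\cU_{n+1}+\cP_n$.

\section{Inequalities for the entropies}\label{sec3}

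\subsection{Kinetic and logarithmic entropies}

We start with a linear estimate. It will be applied to high derivatives of a solution and to the difference of two solutions. Let $(z,u)$ solve \eqref{sys} or \eqref{lim}. Consider vector fields $v_i,V_i,Z_i,Y_i$ and a function $\pi$ such that
\begin{equation}\label{linear}
R_iD_iV_i+\alpha_i\nabla\pi-\Lambda_iv_i=h_i^1,\qquad D_iZ_i+\nabla\div v_i=h_i^2,\qquad D_iY_i=h_i^3 .
\end{equation}
We assume that $v\in L^\infty_tH^2$, that $\nabla\pi\in L^\infty_tL^2$, and that $V,Z,Y\in L^\infty_tH^1\cap W^{1,\infty}_tL^2$. The two entropies are
\[
\cE_1=\sum_i\int_\Omega\frac{R_i}2|V_i|^2,\qquad
\cE_2=\sum_i\int_\Omega\Big(R_iV_i\cdot Z_i+\frac{\nu_i}2|Z_i|^2+\frac12|Y_i|^2\Big).
\]
We choose $A=A(K)$ such that $A\nu_i\geq2R_i+1$ and $A\mu_i\geq1$ on $\Theta\times K$. Then $\cF=A\cE_1+\cE_2$ is equivalent to $\|(V,Z,Y)\|^2$.

\begin{proposition}\label{prop.lin}
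Set $\mathsf n=\|(V,Z,Y)\|+\|V-v\|_{H^1}+\|\curl Z\|$. Then
\[
\ddt\cF+\|\nabla v\|^2+\int_\Omega\nabla\pi\cdot\sum_i\alpha_i(AV_i+Z_i)\leq C(m)\,\mathsf n\,(\mathsf n+\|\nabla v\|+\|h\|).
\]
\end{proposition}

\begin{proof}
We write $\simeq$ for equality up to terms bounded by the right-hand side. We have $\ddt\int R_ig=\int R_iD_ig$ for any $g$, and $|D_i\nu_i|+|\div u_i|\leq C(m)$. Hence
\[
\ddt\cF\simeq\sum_i\int_\Omega\Big((AV_i+Z_i)\cdot(\Lambda_iv_i-\alpha_i\nabla\pi)-(R_iV_i+\nu_iZ_i)\cdot\nabla\div v_i\Big).
\]
The two products of $Z_i$ with $\nabla\div v_i$ cancel, so that
\[
\int_\Omega Z_i\cdot(\Lambda_iv_i-\nu_i\nabla\div v_i)=-\int_\Omega\curl(\mu_iZ_i)\cdot\curl v_i\simeq0 .
\]
In the other viscous terms we integrate by parts and replace $\nabla V_i$ by $\nabla v_i$:
\[
\int_\Omega V_i\cdot(A\Lambda_iv_i-R_i\nabla\div v_i)\simeq-\int_\Omega\Big((A\nu_i-R_i)(\div v_i)^2+A\mu_i|\curl v_i|^2\Big)\leq-\|\nabla v_i\|^2 .\qedhere
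\]
\end{proof}

In the applications $\pi$ is of size $1/\eps$. We must therefore choose unknowns for which $\div\sum_i\alpha_iV_i$ and $\sum_i\alpha_iZ_i$ are known exactly, and not only up to lower-order terms.

\subsection{A Laplacian commuting with the acoustic operator}

Let $\cA=\cD\cG=\kappa^{-1}\div(\sigma\nabla\,\cdot\,)$. We introduce the pointwise maps
\[
\Gamma u=\frac1\sigma\sum_i\alpha_iu_i,\qquad\iota g=\Big(\frac g{\rho_i}\Big)_{1\leq i\leq N},\qquad\Xi=\mathrm{Id}-\iota\Gamma ,
\]
and the following operator on $N$-tuples of vector fields:
\begin{equation}\label{defB}
\cB u=\cG\cD u-\iota\Big(\frac1\sigma\curl\big(\sigma c^2\curl\Gamma u\big)\Big)+c^2\,\Xi\Delta(\Xi u).
\end{equation}

\begin{lemma}\label{lem.B}
We have $\cB\cG=\cG\cA$ and $\cD\cB=\cA\cD$. Each of $\cA^k$ and $\cB^k$ has the form
\begin{equation}\label{powers}
c^s\Delta^k+\sum_{|\gamma|<s}a_\gamma\partial^\gamma,
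\end{equation}
where the entries of $a_\gamma$ are expressions of degree $s-|\gamma|$. For $\cA^k$ we have $a_0=0$.
\end{lemma}

\begin{proof}
Since $\Gamma\iota=\mathrm{Id}$, we have $\Xi^2=\Xi$, $\Xi\iota=0$ and $\Gamma\Xi=0$. Moreover $\cG=\iota\nabla$ and $\cD=\kappa^{-1}\div\sigma\Gamma$. The last two terms of \eqref{defB} therefore vanish on the range of $\cG$, because $\curl\nabla=0$. They are annihilated by $\cD$, because $\div\curl=0$. This proves the two identities.

The principal part of $\cA$ is $c^2\Delta$, and that of $\cB$ is
\[
c^2\iota(\nabla\div-\curl\curl)\Gamma+c^2\Xi\Delta=c^2(\iota\Gamma+\Xi)\Delta=c^2\Delta .
\]
Every term of $\cA^k$ or $\cB^k$ is a composition of $s$ derivatives and of multiplications by functions of $z$. The Leibniz rule gives \eqref{powers}. Finally, $\cA$ annihilates constants.
\end{proof}

\subsection{High-order entropy inequality}

Let $(z,u)$ be a smooth solution of \eqref{sys}. We set
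\begin{gather*}
Q=\cA^kq,\qquad V=\cB^ku,\qquad v=c^s\Delta^ku,\qquad Y_i=\nabla\Delta^kS_i,\\
Z_i=Z_i^0+Z^1,\qquad Z_i^0=c^s(\nabla\Delta^k\ell_i-\beta_i\nabla\Delta^kS_i),\qquad Z^1=\kappa\nabla\cA^kp-\sum_j\alpha_jZ_j^0 .
\end{gather*}
Since $p=\eps q$ and $\sum_i\alpha_i=1$, the corrector $Z^1$ ensures that
\begin{equation}\label{sumZ}
\sum_i\alpha_iZ_i=\eps\kappa\nabla Q .
\end{equation}

\begin{lemma}\label{lem.good}
The fields $V-v$, $Q-c^s\Delta^kq$ and $Z^1$ belong to $\cP_{s-1}$, and $\curl Z_i\in\cP_s$. System~\eqref{linear} holds with $\pi=Q/\eps$ and $h\in\cR$, and
\begin{equation}\label{eqQ}
\dt Q+b\cdot\nabla Q+\frac1\eps\cD V\in\cR .
\end{equation}
\end{lemma}

\begin{proof}
The claims on $V-v$ and $Q-c^s\Delta^kq$ follow from \eqref{powers}, since $a_\gamma\in\cP_{s-1-|\gamma|}$. As $p$ is a function of $z$, the field $Z^1$ is an expression of degree $s+1$. Its derivatives of order $s+1$ cancel, by \eqref{dp} and because $a_0=0$. Each of its terms thus has at least two factors, so $Z^1\in\cP_{s-1}$. Since $\curl\nabla=0$, it follows that $\curl Z_i\in\cP_s$.

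\emph{Equations for $Q$ and $V$.} We apply $(\cA^k,\cB^k)$ to \eqref{eqW}. By Lemma~\ref{lem.B} this operator commutes with $L_z$, so
\[
\Big(\dt+\frac1\eps L_z\Big)(Q,V)=\big(-\cA^k(b\cdot\nabla q),\ \cB^kf\big)+\sum_{|\gamma|<s}(\dt a_\gamma)\partial^\gamma W .
\]
By \eqref{dta}, $\dt a_\gamma\in\cU_{s+1-|\gamma|}+\cP_{s-|\gamma|}$, and so the last sum is in $\cR$. As $b\in\cP_0$, both $\cA^k(b\cdot\nabla q)$ and $b\cdot\nabla Q$ are equal to $c^sb\cdot\nabla\Delta^kq$ modulo $\cR$. This proves \eqref{eqQ}.

Next, $f_i-R_i^{-1}\Lambda_iu_i\in\cU_1+\cP_0$, and the coefficients of $R_i^{-1}\Lambda_i$ depend only on $z$. Hence $\partial^\gamma f\in\cU_{|\gamma|+2}+\cP_{|\gamma|+1}$, which gives $a_\gamma\partial^\gamma f\in\cR$ for $|\gamma|<s$. The Leibniz rule shows that $\Delta^k(\cU_1+\cP_0)\subset\cR$ and that
\[
[c^s\Delta^k,R_i^{-1}\Lambda_i]u_i\in\sum_{n=1}^s\cP_{n-1}\,\cU_{s+2-n}\subset\cR .
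\]
Therefore $(\cB^kf)_i-R_i^{-1}\Lambda_iv_i\in\cR$. Since also $u_i\cdot\nabla V_i\in\cU_{s+1}+\cP_s$, the first equation of \eqref{linear} follows.

\emph{Equations for $Z$ and $Y$.} The commutator $[\nabla\Delta^k,u_i\cdot\nabla]z$ lies in $\sum_{n=0}^s\cP_n\,\cU_{s+1-n}\subset\cR$. Applying $\nabla\Delta^k$ to \eqref{eqz} thus gives
\[
D_iY_i\in\cR,\qquad D_i\nabla\Delta^k\ell_i+\nabla\div\Delta^ku_i\in\cR .
\]
For any function $F(z)$ we have $(D_iF)\nabla\Delta^kz\in\cP_1\cP_s$. Moreover $[\nabla\div,c^s]\Delta^ku_i\in\cR$. Hence $D_iZ_i^0+\nabla\div v_i\in\cR$.

It remains to treat the corrector. We have $u_i\cdot\nabla Z^1\in\cP_s$. In formula \eqref{dta} for $Z^1$, only indices $|\delta|\leq s$ occur, and $a^\delta\in\cP_{s-|\delta|}$. So $\dt Z^1\in\cR$.
\end{proof}

The total entropy is
\[
\cE=\cF+\frac A2\int_\Omega\kappa Q^2+\langle W,W\rangle_z+\|z-\bar z\|^2 .
\]

\begin{lemma}\label{lem.equiv}
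We have $\cE\leq C(m)\cN^2$ and $\cN^2\leq C(m)\cE$. Moreover, for each $B>0$ there is a nondecreasing function $\Phi_{K,B}$ such that $\cN\leq\Phi_{K,B}(\cE)$ whenever $\|\nabla z\|_{L^\infty}\leq B$.
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem.prod}. Since $Z^1\in\cP_{s-1}$ involves only $z$, the definitions of $Y$ and $Z$ give
\[
\|\nabla\Delta^kz\|\leq C\cE^{1/2}+C(\|\nabla z\|_{L^\infty})\|z-\bar z\|_{H^s}.
\]
Interpolating $H^s$ between $L^2$ and $H^{s+1}$, we obtain
\begin{equation}\label{zE}
\|z-\bar z\|_{H^{s+1}}\leq C(\|\nabla z\|_{L^\infty})\,\cE^{1/2}.
\end{equation}
Now $c^s\Delta^kW=(Q,V)-\sum_\gamma a_\gamma\partial^\gamma W$. The norm of the sum is at most $C(\|X\|_{L^\infty})\|X\|_{H^{s-1}}$. Interpolation and \eqref{zE} give the second bound.

The sum is also linear in $W$. Normalizing $W$ in $H^{s-1}\subset L^\infty$, we see that its norm is at most $C(\|\nabla z\|_{H^{s-1}})\|W\|_{H^{s-1}}$. Hence $\|W\|_{H^s}\leq C(\|\nabla z\|_{H^{s-1}})\cE^{1/2}$. With \eqref{zE}, this is the third bound.
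\end{proof}

\begin{proposition}\label{prop.tame}
Every smooth solution of \eqref{sys} with $z$ in $K$ satisfies
\begin{equation}\label{tame}
\ddt\cE+\frac1C\|\nabla(q,u)\|_{H^s}^2\leq C(m)\,\cE .
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem.prod} and \ref{lem.good}, we have $\mathsf n\leq C(m)\cN$ and
\begin{equation}\label{diss}
\|\nabla u\|_{H^s}\leq C\|\nabla v\|+C(m)\cN,\qquad\|\nabla q\|_{H^s}\leq C\|\nabla Q\|+C(m)\cN .
\end{equation}
Every remainder thus has norm at most $C(m)(\cN+\|\nabla v\|)$. We apply Proposition~\ref{prop.lin} and compute the two pressure terms. By \eqref{sumZ},
\[
\int_\Omega\nabla\pi\cdot\sum_i\alpha_iZ_i=\int_\Omega\kappa|\nabla Q|^2 .
\]
By \eqref{eqQ},
\[
\int_\Omega\nabla\pi\cdot\sum_i\alpha_iV_i=-\frac1\eps\int_\Omega\kappa Q\,\cD V=\frac12\ddt\int_\Omega\kappa Q^2+O\big(C(m)\cN(\cN+\|\nabla v\|)\big).
\]
The derivatives of the last two terms of $\cE$ are bounded by $C(m)\cN^2$, by \eqref{eqz}, \eqref{eqW} and the skew-symmetry of $L_z$. Altogether,
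\[
\ddt\cE+\|\nabla v\|^2+\int_\Omega\kappa|\nabla Q|^2\leq C(m)\cN(\cN+\|\nabla v\|).
\]
We conclude by Young's inequality, \eqref{diss} and Lemma~\ref{lem.equiv}.
\end{proof}

\subsection{Relative entropy inequality}

\begin{proposition}\label{prop.rel}
Let $(z',u',\Pi')$ be a strong solution of \eqref{lim} on $[0,T]$.
\begin{itemize}
\item[(i)] Any strong solution $(z,u)$ with the same data coincides with $(z',u')$.
\item[(ii)] Let $\Omega=\T^3$, and let $(z,u)$ be a smooth solution of \eqref{sys} on $[0,T]$ with $z\in K$ and $\cN\leq M$. Then $\cH=\|z-z'\|_{H^1}^2+\|u-u'\|^2+\|q\|^2$ satisfies $\sup_{[0,T]}\cH\leq C(\cH(0)+\eps^2)$, where $C$ depends on $K$, $M$, $T$ and $(z',u')$.
\end{itemize}
\end{proposition}

\begin{proof}
We treat both cases together, with $\eps=0$, $q=0$ and $P=\Pi$ in case (i). Primes denote quantities attached to $(z',u')$, and we enlarge $K$ so that it contains the range of $z'$. Let $\xi_i=\nabla\ell_i-\beta_i\nabla S_i$, and set
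\begin{gather*}
v=u-u',\qquad\pi=P-\Pi',\qquad Y_i=\nabla(S_i-S_i'),\\
V_i=v_i+\sum_j(\alpha_j-\alpha_j')u_j',\qquad Z_i=\xi_i-\xi_i'+\sum_j(\alpha_j-\alpha_j')\xi_j' .
\end{gather*}
By \eqref{dp}, and because $p(z')=0$,
\begin{equation}\label{sums}
\sum_i\alpha_iV_i=U-U',\qquad\sum_i\alpha_iZ_i=\eps\kappa\nabla q .
\end{equation}
Subtracting the equations gives
\begin{gather*}
D_i(\ell_i-\ell_i')+\div v_i=-v_i\cdot\nabla\ell_i',\qquad D_i(S_i-S_i')=-v_i\cdot\nabla S_i',\\
R_i\dt v_i+\alpha_i\nabla\pi=\alpha_i(\rho_if_i-\rho_i'f_i')-\alpha_i(\rho_i-\rho_i')\dt u_i' .
\end{gather*}
Since $\dt u'$ and $\nabla^2u'$ are bounded, the last right-hand side differs from $\Lambda_iv_i$ by at most $C(|z-z'|+|\nabla(z-z')|+|v|+|\nabla v|)$.

The fields $V_i-v_i$ and $Z_i-\nabla(\ell_i-\ell_i')+\beta_iY_i$ are sums of terms $(F(z)-F(z'))g$, with $g$ bounded and Lipschitz in $(t,x)$. Such a term is bounded in $L^2$ by $C\|z-z'\|$ and in $H^1$ by $C\|z-z'\|_{H^1}$. Its time derivative is bounded in $L^2$ by $C(\cH^{1/2}+\|\nabla v\|)$. Consequently \eqref{linear} holds with
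\[
\mathsf n\leq C\cH^{1/2},\qquad\|h\|\leq C(\cH^{1/2}+\|\nabla v\|),
\]
and $\cF+\|z-z'\|^2$ is equivalent to $\|z-z'\|_{H^1}^2+\|v\|^2$. Proposition~\ref{prop.lin}, \eqref{sums} and $\div U'=0$ yield
\begin{equation}\label{rel}
\ddt\big(\cF+\|z-z'\|^2\big)+\int_\Omega\nabla\pi\cdot(AU+\eps\kappa\nabla q)\leq C\cH .
\end{equation}
In case (i) the integral vanishes, and Gronwall's lemma applies.

In case (ii), we normalize $\Pi'$ to have mean zero. Differentiating $\div U'=0$ in time gives
\[
\div(\sigma'\nabla\Pi')=\div\sum_i(\alpha_i'f_i'+\dt\alpha_i'\,u_i').
\]
The field on the right is Lipschitz in time with values in $L^2$, by Definition~\ref{def.strong} and \eqref{slowz}. So $\dt\Pi'\in L^\infty(0,T;H^1)$. Set $\tilde q=\eps\pi=q-\eps\Pi'$. The equation for $q$ gives
\[
\int_\Omega\nabla\pi\cdot U=\int_\Omega\kappa\tilde q\,(\dt+b\cdot\nabla)(\tilde q+\eps\Pi')=\frac12\ddt\int_\Omega\kappa\tilde q^2+O(\cH+\eps^2).
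\]
Also $\int\nabla\pi\cdot\eps\kappa\nabla q=\int\kappa\nabla\tilde q\cdot(\nabla\tilde q+\eps\nabla\Pi')\geq-C\eps^2$. We insert these two relations in \eqref{rel} and apply Gronwall's lemma.
\end{proof}

\section{Uniform estimates and decay of the acoustic waves}\label{sec4}

\subsection{Uniform bound for the entropies}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $K\subset\cO$ be a compact neighbourhood of $K_0$. There are $B$ and $E_0>0$, depending only on $(K_0,M_0)$, such that $\|\nabla z_0\|_{L^\infty}\leq B-1$ and $\cE(0)\leq E_0$. Consider the largest interval on which the solution of Theorem~\ref{local} satisfies
\[
z\in K,\qquad\|\nabla z\|_{L^\infty}\leq B,\qquad\cE\leq2E_0 .
\]
On this interval $\cN\leq\Phi_{K,B}(2E_0)$. Hence \eqref{tame} and \eqref{slowz} give $\cE(t)\leq E_0e^{Ct}$ and $\|z(t)-z_0\|_{W^{1,\infty}}\leq Ct$, with $C=C(K_0,M_0)$. None of the three conditions can therefore fail before a time $T_0=T_0(K_0,M_0)>0$, and Theorem~\ref{local} continues the solution up to that time. Integrating \eqref{tame} gives the bound on the dissipation.
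\end{proof}

In the rest of this section, we consider data as in Theorem~\ref{th2}. We assume that for some $T$, $K$, $M$ and all small $\eps$,
\begin{equation}\label{U}
\text{the solution exists on }[0,T],\qquad z^\eps\in K,\qquad\cN^\eps\leq M .
\end{equation}
We omit the index $\eps$ when no confusion can arise. Our aim is the following result.

\begin{proposition}\label{prop.decay}
Under \eqref{U}, in both cases (a) and (b), $q^\eps$ and $\div U^\eps$ tend to zero in $L^1(0,T;L^\infty(\Omega))$.
\end{proposition}

We first record two consequences of \eqref{U}. The right-hand side of \eqref{eqW} is bounded in $H^2$. Applying $L_z$ and using \eqref{slowz}, we find that $W^0=W$ and $W^1=L_zW$ satisfy
\begin{equation}\label{Wj}
\|W^n\|_{H^3}+\Big\|\dt W^n+\frac1\eps L_zW^n\Big\|\leq C,\qquad n=0,1 .
\end{equation}
Next, we define the slow momenta
\begin{equation}\label{defw}
w_i(t)=(\rho_iu_i)(0)+\int_0^tF_i,\qquad F_i=F_i(z,u):=\rho_if_i+\big(\nabla_z\rho_i\cdot\zeta(z,u)\big)u_i .
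\end{equation}
They are bounded in $W^{1,\infty}(0,T;H^2)$, and \eqref{equ} reads
\begin{equation}\label{wu}
\rho_iu_i=w_i-\nabla\int_0^tP .
\end{equation}
Thus $\Pj_zu=\Pj_z(w_i/\rho_i)_i$. By Lemma~\ref{lem.proj},
\begin{equation}\label{slowu}
\Pj_zu\text{ is bounded in }L^\infty(0,T;H^s)\cap W^{1,\infty}(0,T;H^2).
\end{equation}

\subsection{Decay in the whole space}

Let $\cK$ be the set of pairs $(\theta,z)$ with $\theta\in\Theta$, $z:\R^3\to K$ and $\|z-\bar z\|_{H^{s+1}}\leq M$. It is invariant under translations, and it is compact for the $C^1_{\rm loc}$ convergence of $z$. Fix an even function $\varphi\in C_c^\infty(B(0,1))$, and let $e_y=(\varphi(\cdot-y),0)$.

\begin{lemma}[Uniform decay in the maximum norm]\label{lem.rage}
We have
\[
\lim_{j\to\infty}\ \sup_{(\theta,z)\in\cK}\ \sup_{\|W\|\leq1}\ 2^{-j}\int_0^{2^j}\sup_{y\in\R^3}\big|\langle W,e^{\tau L_z}e_y\rangle_z\big|\dd\tau=0 .
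\]
\end{lemma}

\begin{proof}
\emph{1. Eigenvalues.} We use the following theorem of Koch and Tataru \cite{KT}: if $\mathsf V\in L^{(n+1)/2}(\R^n)$ and $n\geq2$, then $-\Delta+\mathsf V$ has no positive eigenvalue.

Suppose that $L_z(q,u)=\mathrm i\omega(q,u)$. If $\omega=0$, then $\nabla q=0$, so $q=0$. Otherwise $\cA q=-\omega^2q$, and $\psi=\sqrt\sigma\,q$ solves
\[
-\Delta\psi+\mathsf V\psi=\frac{\omega^2}{\bar c^2}\psi,\qquad\mathsf V=\frac{\Delta\sqrt\sigma}{\sqrt\sigma}-\omega^2\Big(\frac1{c^2}-\frac1{\bar c^2}\Big)\in L^2\cap L^\infty(\R^3).
\]
Again $q=0$. Thus $e_0$ is orthogonal to every eigenvector of $L_z$, and its spectral measure $\varsigma$ has no atom.

\emph{2. Decay at one point.} Let
\[
\Psi_j(\theta,z)=4^{-j}\int_0^{2^j}\!\!\!\int_0^{2^j}\big|\langle e^{(\tau-\tau')L_z}e_0,e_0\rangle_z\big|^2\dd\tau\dd\tau'
=\iint\operatorname{sinc}^2\big(2^{j-1}(\omega-\omega')\big)\dd\varsigma(\omega)\dd\varsigma(\omega').
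\]
Since $\operatorname{sinc}2x=\operatorname{sinc}x\cos x$, this sequence is nonincreasing. It tends to zero because $\varsigma$ has no atom.

Each $\Psi_j$ is continuous on $\cK$. Indeed, let $L$ and $L'$ be the operators attached to two elements of $\cK$. Since $e_0$ is in the domain of $L^2$, the first component of $e^{\tau L}e_0$ is continuous in $H^2$. The second is the time integral of its image by $\cG$, so it is continuous in $H^1$. Duhamel's formula gives
\begin{equation}\label{duh}
\|e^{\tau L'}e_y-e^{\tau L}e_y\|\leq C\int_0^\tau\|(L'-L)e^{\tau'L}e_y\|\dd\tau' .
\end{equation}
By dominated convergence, this tends to zero when the coefficients of $L'$ converge in $\cK$ to those of $L$.

Dini's theorem now shows that $\delta_j:=\sup_\cK\Psi_j^{1/4}$ tends to zero. If $|g(\tau)|\leq1$, we expand the square of $\|2^{-j}\int_0^{2^j}g(\tau)e^{\tau L_z}e_0\dd\tau\|_z$ and bound it by $\Psi_j^{1/2}$. Taking for $g$ the sign of $\langle W,e^{\tau L_z}e_0\rangle_z$, and using translation invariance, we obtain
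\begin{equation}\label{onepoint}
2^{-j}\int_0^{2^j}|\langle W,e^{\tau L_z}e_y\rangle_z|\dd\tau\leq C\delta_j\qquad\text{for all }y\in\R^3,\ \|W\|\leq1 .
\end{equation}

\emph{3. Comparison with the uniform medium.} Let $\bar L=L_{\bar z}$. We have $e^{\tau\bar L}e_y=(\partial_\tau\psi,(\nabla\psi/\bar\rho_i)_i)$, where $\psi$ solves the wave equation with speed $\bar c$ and data $(0,\varphi(\cdot-y))$. By Kirchhoff's formula, $e^{\tau\bar L}e_y$ is supported in the shell $\mathcal S_\tau=\{x:||x-y|-\bar c\tau|\leq1\}$, and it is bounded by $C/(1+\tau)$ together with its gradient. With $a=|z-\bar z|+|\nabla z|$, inequality \eqref{duh} gives
\[
\sup_{\tau\geq0}\|e^{\tau L_z}e_y-e^{\tau\bar L}e_y\|\leq C\int_0^\infty\frac{\|a\|_{L^2(\mathcal S_\tau)}}{1+\tau}\dd\tau .
\]
A given point lies in $\mathcal S_\tau$ during a time at most $2/\bar c$, so $\int_0^\infty\|a\|_{L^2(\mathcal S_\tau)}^2\dd\tau\leq CM^2$. For any $\tau_0>0$, the Cauchy--Schwarz inequality then bounds the right-hand side by
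\[
C\tau_0\|a\|_{L^2(B(y,\bar c\tau_0+1))}+CM\tau_0^{-1/2}.
\]
Given $\eta>0$, there are therefore $r_0,\eta'>0$, the same for all of $\cK$, such that
\begin{equation}\label{cook}
\|a\|_{L^2(B(y,r_0))}\leq\eta'\quad\Longrightarrow\quad\sup_{\tau\geq0}\|e^{\tau L_z}e_y-e^{\tau\bar L}e_y\|\leq\eta .
\end{equation}

\emph{4. Conclusion.} Consider the set of points $y$ at which the hypothesis of \eqref{cook} fails. A $2r_0$-separated subset of it has at most $CM^2/\eta'^2$ elements, so the set is covered by that many balls of radius $2r_0$. It thus has an $\eta$-net $y_1,\dots,y_{n(\eta)}$, where $n(\eta)$ does not depend on $(\theta,z)$. Since $\|e_y-e_{y'}\|\leq C|y-y'|$,
\[
\sup_y|\langle W,e^{\tau L_z}e_y\rangle_z|\leq\sup_y|\langle W,e^{\tau\bar L}e_y\rangle_z|+\sum_{n\leq n(\eta)}|\langle W,e^{\tau L_z}e_{y_n}\rangle_z|+C\eta .
\]
As a function of $(\tau,y)$, the first scalar product on the right is the free wave
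\[
\varphi*\Big(\cos(\bar c\tau|D|)(\kappa q)-\frac{\sin(\bar c\tau|D|)}{\bar c|D|}\div\sum_i\frac{R_i}{\bar\rho_i}u_i\Big).
\]
It is bounded in $L^4_\tau L^\infty_y$, by the estimate $\|e^{\mathrm i\tau|D|}g\|_{L^4(\R^{1+3})}\leq C\|g\|_{\dot H^{1/2}}$ of Strichartz \cite{St} and the embedding $W^{1,4}\subset L^\infty$. With \eqref{onepoint}, the average in the statement is at most $C(2^{-j/4}+n(\eta)\delta_j+\eta)$. We let $j\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.decay} in case (a)]
Let $W^n$ be as in \eqref{Wj}, and let $q^n$ be its first component, so that $q^0=q$ and $q^1=\kappa^{-1}\div U$. Fix $\eta\in(0,1)$, and take $\varphi\geq0$ with integral one and support in $B(0,\eta)$. Then fix $j$ such that the supremum in Lemma~\ref{lem.rage} is at most $\eta$.

We freeze the coefficients on an interval $[t_0,t_0+2^j\eps]\subset[0,T]$. By \eqref{slowz}, $\|(L_{z(t)}-L_{z(t_0)})W^n\|\leq C|t-t_0|$. So \eqref{Wj} and Duhamel's formula give
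\[
\|W^n(t_0+\eps\tau)-e^{-\tau L_{z(t_0)}}W^n(t_0)\|\leq C4^j\eps,\qquad0\leq\tau\leq2^j .
\]
Since $\kappa$ and $q^n$ are uniformly Lipschitz in $x$, we also have
\[
|q^n(t,y)|\leq C|\langle W^n(t),e_y\rangle_{z(t_0)}|+C\eta .
\]
The average of $\|q^n\|_{L^\infty}$ over the interval is therefore at most $C\eta+C4^j\eps\|\varphi\|$, with $C$ independent of $\eta$. Such intervals cover $[0,T]$ up to a piece of length at most $2^j\eps$. Hence $\limsup_{\eps\to0}\int_0^T\|q^n\|_{L^\infty}\dd t\leq CT\eta$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Well-prepared data on the torus}

\begin{proof}[Proof of Proposition~\ref{prop.decay} in case (b)]
Write $u=\hat u+\cG\phi$ with $\hat u=\Pj_zu$, and let $E_a=\frac12\int(\kappa q^2+\sigma|\nabla\phi|^2)$ be the acoustic energy. The assumptions on the data imply that $E_a(0)\to0$. Since $L_z(0,\hat u)=0$, the scalar product of \eqref{eqW} with $(q,\cG\phi)$ gives
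\[
\ddt E_a\leq CE_a+\int_\Omega\sum_i\alpha_i(f_i-\dt\hat u_i)\cdot\nabla\phi=CE_a+\int_\Omega H(u)\cdot\nabla\phi .
\]
Here we have differentiated $\div\sum_i\alpha_i\hat u_i=0$ in time, and
\[
H(v):=\sum_i\Big(\alpha_if_i(z,v)+\big(\nabla_z\alpha_i\cdot\zeta(z,v)\big)\hat u_i\Big).
\]
With $g=\cG\phi$, we have $(H(u)-H(\hat u))\cdot\nabla\phi=\sum_i\Lambda_ig_i\cdot g_i+O(|g|^2+|g||\nabla g|)$. By the ellipticity of $\Lambda_i$, the integral of this quantity is at most $C\|g\|^2\leq CE_a$. Therefore
\[
\sup_{[0,T]}E_a\leq CE_a(0)+C\sup_{t\leq T}\Big|\int_0^t\!\!\int_\Omega H(\hat u)\cdot\nabla\phi\Big| .
\]
By \eqref{slowz} and \eqref{slowu}, the family $(z,\hat u)$ is relatively compact in $C([0,T];C^2(\T^3))$. So $H(\hat u)$ and $\sigma$ are relatively compact for uniform convergence. On the other hand,
\[
\div(\sigma\nabla\phi)=\div U=-\eps\kappa(\dt q+b\cdot\nabla q)\longrightarrow0
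\]
in distributions, because $\dt\kappa$ is bounded. By ellipticity, every weak limit of $\nabla\phi$ in $L^2((0,T)\times\Omega)$ is zero. The double integral thus tends to zero for each $t$, and uniformly in $t$ by equicontinuity. Hence $\sup E_a\to0$. Interpolation with the $H^s$ bounds completes the proof.
\end{proof}

\section{Strong convergences}\label{sec5}

\begin{proposition}\label{prop.conv}
Under the assumptions of Theorem~\ref{th2}, suppose that \eqref{U} holds. Then \eqref{lim} has a strong solution $(z,u)$ on $[0,T]$ with data $(z_0,\Pj_{z_0}u_0)$, and \eqref{conv} holds.
\end{proposition}

\begin{proof}
The limit is unique by Proposition~\ref{prop.rel}, so we may pass to subsequences. By Proposition~\ref{prop.decay}, we may assume that $\theta$ converges and that $\|(q^\eps,\div U^\eps)(t)\|_{L^\infty}\to0$ for all $t$ in a set $\mathcal T\subset[0,T]$ of full measure.

\emph{1. Limits in translated frames.} Along any further subsequence, let $x_\eps\in\Omega$ be arbitrary points, and write $\tilde g^\eps(t,x)=g^\eps(t,x+x_\eps)$. By \eqref{slowz}, \eqref{defw} and Ascoli's theorem, after extraction $(\tilde z^\eps,\tilde w^\eps)$ converges locally uniformly on $[0,T]\times\Omega$. Its limit $(\tilde z,\tilde w)$ obeys the same Sobolev bounds, and $\tilde z\in K\cap\Sigma$ because $p^\eps=\eps q^\eps\to0$. Define
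\[
\tilde u=\Pj_{\tilde z}(\tilde w_i/\tilde\rho_i)_i,\qquad\text{so that}\qquad\tilde\rho_i\tilde u_i=\tilde w_i-\nabla\psi .
\]
By Lemma~\ref{lem.proj}, $\tilde u$ and $\nabla\psi$ belong to $W^{1,\infty}(0,T;H^2)$.

Fix $t\in\mathcal T$. The sequence $\tilde u^\eps(t)$ is bounded in $H^s$, hence relatively compact in $C^2_{\rm loc}$. Any cluster point $u^*$ satisfies $\div\sum_i\tilde\alpha_iu_i^*=0$. By \eqref{wu}, the field $\tilde w_i-\tilde\rho_iu_i^*$ is an $L^2$ gradient which does not depend on $i$. The uniqueness in Lemma~\ref{lem.proj} gives $u^*=\tilde u(t)$. Hence
\begin{equation}\label{pointwise}
\tilde u^\eps(t)\longrightarrow\tilde u(t)\quad\text{in }C^2_{\rm loc},\qquad\text{for every }t\in\mathcal T,
\end{equation}
and $\tilde u\in L^\infty(0,T;H^s)$. Dominated convergence in \eqref{eqz} and \eqref{defw} now gives $\dt\tilde z=\zeta(\tilde z,\tilde u)$ and $\dt\tilde w_i=F_i(\tilde z,\tilde u)$. The second identity means that
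\[
\tilde\rho_i\dt\tilde u_i+\nabla\dt\psi=\tilde\rho_if_i(\tilde z,\tilde u).
\]
So $(\tilde z,\tilde u)$ is a strong solution of \eqref{lim}, with pressure $\dt\psi$.

\emph{2. Identification.} The choice $x_\eps=0$ yields a strong solution $(z,u)$ with data $(z_0,\Pj_{z_0}u_0)$. For general points, we may assume that either $x_\eps\to x_*$ or $|x_\eps|\to\infty$. Recall that the data converge uniformly. In the first case, uniqueness shows that $(\tilde z,\tilde u)$ is the translate of $(z,u)$ by $x_*$. In the second case its data are $(\bar z,0)$, so it equals $(\bar z,0)$ at all times.

As $(z-\bar z,u)\in C([0,T];H^2)$, in both cases $(\tilde z,\tilde u)$ is also the locally uniform limit of $(z,u)(\cdot,\cdot+x_\eps)$. Therefore $(z^\eps-z)(t,x_\eps)\to0$ uniformly in $t$. By \eqref{pointwise}, $(u^\eps-u)(t,x_\eps)\to0$ for every $t\in\mathcal T$. The subsequence and the points were arbitrary, and $\mathcal T$ does not depend on them. Consequently
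\[
\sup_{[0,T]}\|z^\eps-z\|_{L^\infty}\to0,\qquad\|u^\eps(t)-u(t)\|_{L^\infty}\to0\quad\text{for }t\in\mathcal T .
\]
We interpolate with the bounds \eqref{U}, using $H^n\subset C^{n-2,1/2}$, and apply dominated convergence in time. This gives \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
We call a time $t>0$ \emph{good} if \eqref{U} holds on $[0,t]$ for some $K$ and $M$ and all small $\eps$. By Theorem~\ref{th1}, $T_0$ is good. Propositions~\ref{prop.conv} and \ref{prop.rel} then provide a unique strong solution $(z,u)$ of \eqref{lim} on a maximal interval $[0,T^*)$.

Fix $T<T^*$. Let $K_*\subset\cO$ be a compact neighbourhood of the closure of $z([0,T]\times\Omega)$, and set
\[
m_*=1+\sup_{[0,T]}\|(\nabla z,0,u)\|_{W^{1,\infty}} .
\]
We build the entropy $\cE^\eps$ with the constant $A(K_*)$. For small $\eps$ we have $\cE^\eps(0)\leq E_*$, where $E_*$ depends only on $K_*$ and $M_0$.

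Suppose that $t\leq T$ is good. By Proposition~\ref{prop.conv}, for small $\eps$ we have $z^\eps\in K_*$ and $\|\nabla z^\eps\|_{L^\infty}\leq m_*$ on $[0,t]$. Moreover $m^\eps$ is bounded on $[0,t]$, and the measure of the set of times where $m^\eps>m_*$ tends to zero. Let $C(\cdot)$ be the function in \eqref{tame} for the set $K_*$. Then
\[
\int_0^tC(m^\eps)\leq TC(m_*)+1\qquad\text{for small }\eps .
\]
Proposition~\ref{prop.tame} and Lemma~\ref{lem.equiv} give
\[
\sup_{[0,t]}\cN^\eps\leq M_*:=\Phi_{K_*,m_*}\big(E_*e^{TC(m_*)+1}\big),
\]
and $M_*$ does not depend on $t$. At time $t$ the solutions are thus data of class $(K_*,M_*)$. By Theorem~\ref{th1}, the time $t+T_0(K_*,M_*)$ is good.

After finitely many steps, we find that $T$ is good. Proposition~\ref{prop.conv} gives \eqref{conv}, and in case (b) Proposition~\ref{prop.rel} gives \eqref{rate}.
\end{proof}

\appendix

\section{A standing wave in a uniform mixture}\label{app}

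\begin{proof}[Proof of Theorem~\ref{th3}]
For small $\eps$ the data belong to a fixed class, so \eqref{U} holds on $[0,T_0]$. By uniqueness, the solution has the translation and reflection symmetries of the data. It depends only on $(t,x)$ with $x=x_1$, the functions $z$ and $q$ are even in $x$, and each velocity has only a first component $u_i$, which is odd. Also $S=\bar S$.

Assume by contradiction that $\alpha_1^\eps\to\bar\alpha_1$ uniformly on $[0,T]\times\T^3$ along a sequence. We write $o(1)$ for terms which tend to zero uniformly. Since $p=\eps q$, we have $z=\bar z+o(1)$, and $\partial_xz=o(1)$ by interpolation. Then $\partial_xu_i=-\dt\ell_i-u_i\partial_x\ell_i$ tends to zero in distributions. As $u_i$ is odd, $u_i\rightharpoonup0$.

By \eqref{wu}, $\rho_1u_1-\rho_2u_2=w_1-w_2$. This function is bounded in $L^\infty_tH^s\cap W^{1,\infty}_tH^2$ and converges weakly to zero. So it tends to zero in $C([0,T];C^1)$. With $g=\rho_2u_2$, we deduce that
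\[
u_i=\frac g{\bar\rho_i}+o(1),\qquad\partial_xu_i=\frac{\partial_xg}{\bar\rho_i}+o(1),\qquad\cD u=\bar c^2\partial_xg+o(1).
\]
The pressure equation then gives $\dt\rho_i=\rho_i\kappa_i\,\eps\dt q=-\bar\rho_i\bar\kappa_i\bar c^2\partial_xg+o(1)$. The force $F_i=\rho_if_i+u_i\dt\rho_i$ of \eqref{defw} is therefore
\[
F_i=-\chi_i\,g\,\partial_xg+\frac1{\bar\alpha_i}\big(\bar\nu_i\partial_x^2u_i+\cM_i\big)+o(1).
\]
The second term is linear in $u$ and tends to zero in distributions. So does $F_1-F_2=\dt(w_1-w_2)$. Since $\chi_1\neq\chi_2$, it follows that $\partial_x(g^2)\to0$ in distributions. Every weak limit of $g^2$ is thus independent of $x$. But $g$ is odd and uniformly Lipschitz in $x$, so $g^2\leq Cx^2$, and this limit is zero. Hence $g\to0$ strongly in $L^2((0,T)\times\T^3)$. By interpolation, so do $\partial_xg$ and $\cD u$.

We now multiply the equation $\partial_xq=\eps(F_2-\dt g)$ by $\partial_xq$ and integrate by parts in time:
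\[
\int_0^T\!\!\!\int_{\T^3}(\partial_xq)^2=\int_0^T\!\!\!\int_{\T^3}g\,\eps\dt\partial_xq+O(\eps)\longrightarrow0,
\]
because $\eps\dt\partial_xq$ is bounded in $L^2$. Thus $W^1=(\cD u,\cG q)$ tends to zero in $L^2((0,T)\times\T^3)$.

On the other hand, by \eqref{Wj} and the skew-symmetry of $L_z$, the function $t\mapsto\langle W^1,W^1\rangle_z$ is Lipschitz uniformly in $\eps$. Its initial value $\int_{\T^3}\sigma\sin^2x_1$ is bounded away from zero. This is a contradiction.
\end{proof}

\end{document}
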